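# Hölder regularity for degenerate and singular diffusion equations with an arbitrary monotone memory kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded weak solutions of time-fractional $p$-Laplace type equations with measurable coefficients are Hölder continuous, for every $1<p<\infty$ and every time order in $(0,1)$. More generally, we treat
$$\partial_t\big(k*(u-u_0)\big)-\operatorname{div}\mathbf a(t,x,u,\nabla u)=\mathbf b(t,x,u,\nabla u)$$
with any nonnegative nonincreasing kernel $k$. Bounded solutions are Hölder continuous in space, with an exponent independent of $k$. They are all continuous in time if and only if $k$ is of type $\mathcal{PC}$ on the time interval considered, and we find the modulus of continuity up to a power. The estimates extend to the parabolic boundary.

## 1. Introduction

### 1.1 Known results

Let $\Omega\subset\mathbb R^N$ be bounded and open, let $0<T<\infty$, and put $\Omega_T=(0,T)\times\Omega$. We study
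$$\partial_t\big(k*(u-u_0)\big)-\operatorname{div}\mathbf a(t,x,u,\nabla u)=\mathbf b(t,x,u,\nabla u)\quad\text{in }\Omega_T. \tag{1}$$
The model case, with $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, is
$$\partial_t^\alpha(u-u_0)-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f. \tag{2}$$
A nonnegative nonincreasing kernel $k$ is *of type $\mathcal{PC}$* if $k*l=1$ for some locally integrable $l$.

Vergara and Zacher [VZ] proved global boundedness of weak solutions of (1) for all $p>1$. They assumed that $k$ is of type $\mathcal{PC}$ with $l\in L^q$ for some $q>1$, and that the inhomogeneities lie in $L^s$ with $s>N/p+q'$. They pointed out that the classical theory contains much deeper results, such as Hölder estimates, and that memory makes the situation much harder. The main known results on Hölder continuity are these.

* **Ordinary time derivative.** Hölder continuity is due to DiBenedetto [D1] for $p>2$ and to Chen and DiBenedetto [CD] for $p<2$; see [D2].
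* **Fractional derivative, $p=2$.** It is due to Zacher [Z2]. Allen, Caffarelli and Vasseur [ACV] treated the analogue with nonlocal diffusion.
* **Other kernels, $p=2$.** The most general result is that of Kubica, Ryszewska and Zacher [KRZ2], extending [KRZ1]. They assume that $k$ and $l$ are $C^1$ and nonincreasing, that $\frac1t\int_0^t l^q\le C\,l(t)^q$ and $-tk'(t)\ge c\,k(t)$ for small $t$, and a further scaling bound on $k'$.

To my knowledge, no continuity theorem was known for (1) with memory and $p\ne2$, even for (2). For $p=2$, none was known for general $\mathcal{PC}$ kernels. We settle both questions.

### 1.2 Setting

A **kernel** is a nonzero measure $k=k_0\delta_0+k_1(t)\,dt$ on $[0,\infty)$, where $k_0\ge0$ and $k_1\in L^1_{\rm loc}([0,\infty))$ is nonnegative and nonincreasing. The choice $k=\delta_0$ gives the usual time derivative.

The function
$$\phi(z)=z\hat k(z)=k_0z+k_1(\infty)+\int_{(0,\infty)}(1-e^{-zt})\,(-dk_1)(t)$$
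is a Bernstein function. So for $\lambda\ge0$ the function $1/(\lambda+\phi)$ is completely monotone, and by Bernstein's theorem it is the Laplace transform of a nonnegative Radon measure $\ell_\lambda$ on $[0,\infty)$ [SSV, Chapters 1 and 3]. Put $\ell=\ell_0$. Then
$$k*\ell=1,\qquad (k'+\lambda\delta_0)*\ell_\lambda=\delta_0,\qquad \lambda\ell_\lambda([0,\infty))\le1,\qquad \ell_\lambda-\ell_{\lambda'}=(\lambda'-\lambda)\,\ell_\lambda*\ell_{\lambda'}, \tag{3}$$
where $k'$ is the distributional derivative on $\mathbb R$. In particular $\ell_\lambda$ decreases in $\lambda$. When $k_0=0$, type $\mathcal{PC}$ means exactly that $\ell=l\,dt$.

Fix $s\in[1,\infty)$ and $m\in(1,\infty)$ with
$$\frac N{ps}+\frac1m<1. \tag{4}$$
For $\varphi\in L^m(0,T;L^s)$ put
$$[\varphi]=\big\|\,\ell_1*\|\varphi(\cdot)\|_{L^s}^m\,\big\|_{L^\infty(0,T)}^{1/m}.$$
This quantity is subadditive, by Minkowski's inequality. Moreover
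$$[\varphi]\le\|\varphi\|_{L^\infty(0,T;L^s)},\qquad\text{and}\qquad [\varphi]\le\|l\|_{L^q(0,T)}^{1/m}\|\varphi\|_{L^{mq'}(0,T;L^s)}\ \text{ if }\ell=l\,dt. \tag{5}$$

Let $u_0\in L^\infty(\Omega)$. A **bounded weak solution** is a function $u\in L^\infty(\Omega_T)\cap L^p(0,T;W^{1,p}(\Omega))$ such that $A=\mathbf a(t,x,u,\nabla u)$ and $f=\mathbf b(t,x,u,\nabla u)$ are measurable and
$$\iint_{\Omega_T}\big(-\partial_t\eta\;k*(u-u_0)+A\cdot\nabla\eta-f\eta\big)=0\qquad\text{for all }\eta\in C_c^\infty([0,T)\times\Omega).$$
We assume only the following structure conditions, which allow natural growth:
$$A\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^p-\varphi,\qquad |A|\le\Lambda|\nabla u|^{p-1}+\varphi^{1/p'},\qquad |f|\le\mu|\nabla u|^p+\varphi. \tag{6}$$
Here $\Lambda\ge1$, $\mu>0$, $\varphi\ge0$ and $[\varphi]\le K<\infty$. Let $M\ge\max\{1,\|u\|_\infty,\|u_0\|_\infty\}$. We call $N,p,\Lambda,s,m$ the **data**. The kernel is not part of the data.

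If $\ell$ has a density $l$ on $[0,T)$, extend $l$ by zero to $t<0$ and put
$$\varpi(h)=\sup_{0\le h'\le h}\int_0^T|l(t)-l(t-h')|\,dt .$$
Then $\varpi(h)\to0$ as $h\to0$. If $l$ is nonincreasing, then $\varpi(h)\le2\int_0^hl$.

### 1.3 Results

**Theorem A (interior regularity).** Let $1<p<\infty$. There is $\beta\in(0,1)$, depending only on the data, with the following property. Let $k$ be any kernel and $u$ a bounded weak solution of (1), (6). Let $\Omega'\Subset\Omega$ and $0<t_0<T$.

1. For a.e. $t\in(t_0,T)$ we have $\|u(t,\cdot)\|_{C^\beta(\Omega')}\le C$.
2. If $\ell$ has a density on $[0,T)$, in particular if $k$ is of type $\mathcal{PC}$, then $u$ has a continuous representative, and on $[t_0,T]\times\Omega'$
$$|u(t,x)-u(t',x')|\le C\big(|x-x'|+\varpi(|t-t'|)\big)^\beta .$$

The constant $C$ depends only on the data, $\mu$, $M$, $K$, $\operatorname{dist}(\Omega',\partial\Omega)$, and an upper bound for $k([0,t_0])/t_0$.

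**Theorem B (global regularity).** Suppose in addition that:

* $|B_r(z)\setminus\Omega|\ge a_0|B_r|$ for all $z\in\partial\Omega$ and $r\le r_*$, with some $a_0,r_*>0$;
* $u\in L^p(0,T;W_0^{1,p}(\Omega))$;
* $u_0\in C^{\gamma_0}(\overline\Omega)$ for some $\gamma_0\in(0,1)$, and $u_0=0$ on $\partial\Omega$.

Then both conclusions hold with $t_0=0$ and $\Omega'=\overline\Omega$, and $u(0,\cdot)=u_0$ in the second. Now $\beta$ depends only on the data, $a_0$ and $\gamma_0$. The constant $C$ depends only on these and on $\mu,M,K,r_*,\|u_0\|_{C^{\gamma_0}}$.

The hypothesis on the kernel in part 2 is necessary, and the modulus is optimal up to the power $\beta$.

**Proposition C (sharpness).** Consider the bounded weak solutions of $\partial_t(k*u)-\Delta_pu=f$ with $u_0=0$ and $|f|\le1$.

1. If all of them are continuous in $\Omega_T$, then $\ell$ has a density $l$ on $[0,T)$.
2. If $\ell$ has such a density, then for each $h\in(0,T)$ one of them satisfies $u(T,x)-u(T-h,x)=\int_0^T|l(t)-l(t-h)|\,dt$.

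**Corollary D.** Let $k$ be of type $\mathcal{PC}$, with $l\in L^q(0,T)$ nonincreasing and $q>1$. Let $\varphi\in L^s(\Omega_T)$ with $s>N/p+q'$. Then bounded weak solutions of (1), (6) are locally Hölder continuous in $(0,T]\times\Omega$.

In particular, this holds for (2) for all $p>1$ and $\alpha\in(0,1)$, whenever $f\in L^s(\Omega_T)$ with $s>N/p+1/\alpha$. If $f$ is bounded, then on $[t_0,T]\times\Omega'$
$$|u(t,x)-u(t',x')|\le C\big(|x-x'|+|t-t'|^\alpha\big)^\beta,$$
where $\beta=\beta(N,p)$ and $C$ is independent of $\alpha\in(0,1]$.

The conditions on $s$ are exactly those under which [VZ] proves boundedness. So the solutions of (2) that are shown to be bounded in [VZ, Theorem 1.2] are in fact locally Hölder continuous. For $p=2$, Corollary D removes the smoothness and scaling hypotheses of [KRZ2] from the Hölder theorem.

### 1.4 Method

We use no space-time cylinders and estimate no memory tails. We work at all times at once and shrink only the spatial ball. On a ball of radius $r$ we construct a function $w(t)$ with
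$$|u-w|\lesssim r^{\beta},\qquad |\mathcal Dw|\lesssim r^{-p},$$
where $\mathcal D$ is the time operator. The kernel enters through a convexity inequality and a scalar maximum principle. Neither involves a constant depending on the kernel.

Several ingredients come from earlier work. The convexity inequality is a vector form of the one used in [Z1, VZ]. Lemma 3 is a De Giorgi iteration. The test function and the level iteration in Lemma 6 adapt those of Chen and DiBenedetto [CD], [D2, Chapter IV], combined here with a weight in the spirit of Doob's $h$-transform. The case $p>2$ of Proposition 7 replaces DiBenedetto's two alternatives by a dichotomy for the potential of a set of times.

## 2. The time operator

Inequalities between functions hold almost everywhere. Inequalities involving $\mathcal D$ hold in the sense of distributions on $(-\infty,T)$, with right-hand sides extended by zero to $t<0$.

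Let $\mathcal B$ be the space of bounded measurable functions $y$ on $(-\infty,T)$ that equal a constant $y^-$ for $t<0$. Define
$$\mathcal Dy=\partial_t\big(k*(y-y^-)\big),\qquad \mathcal W=\{y\in\mathcal B:\mathcal Dy\in L^\infty\}.$$
By (3), $y=y^-+\ell*\mathcal Dy$.

For $g\in\mathcal B$ and $\lambda>0$ put
$$J_\lambda g=g^-+\lambda\ell_\lambda*(g-g^-).$$
By (3), the linear map $J_\lambda:\mathcal B\to\mathcal W$ preserves order and constants, and
$$\mathcal DJ_\lambda g=\lambda(g-J_\lambda g),\qquad (J_\lambda g)^-=g^-. \tag{7}$$

We have $\ell_\lambda\le\ell_1$ for $\lambda\ge1$, and $\ell_\lambda=\ell_1+(1-\lambda)\ell_\lambda*\ell_1$ for $\lambda<1$. Together with Hölder's inequality this gives
$$\ell_\lambda*\|\varphi\|_s^j\le\max\{1,\lambda^{-1}\}\,[\varphi]^j\qquad\text{for }j\in\{1,m\}. \tag{8}$$
Here and below, $\|\varphi\|_s$ is the spatial norm, viewed as a function of time.

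Let $y$ be $C^1$, possibly vector valued, and constant for $t\le0$. Put $\sigma_\xi=|\{k_1>\xi\}|\in[0,\infty]$. The layer cake formula gives
$$\mathcal Dy(t)=k_0y'(t)+\int_0^\infty\big(y(t)-y(t-\sigma_\xi)\big)\,d\xi .$$
Hence, for every convex $C^1$ function $\Psi$,
$$\mathcal D\Psi(y)\le\nabla\Psi(y)\cdot\mathcal Dy. \tag{9}$$

A subscript $\varepsilon$ denotes convolution in time with a nonnegative mollifier supported in $(0,\varepsilon)$. This operation commutes with $\mathcal D$ and preserves $y^-$.

**Lemma 1 (maximum principle).** Let $y\in\mathcal B$, $Y\ge y^-$ and $\lambda>0$. Let $F,G\in L^1(0,T)$ with $G\ge0$. Suppose that $\mathcal Dy\le F$, and that $F\le G-\lambda(y-Y)$ on $\{y>Y\}$. Then $y\le Y+\ell_\lambda*G$.

*Proof.* Let $\Psi$ be convex, nondecreasing and $C^1$. By (9), $\mathcal D\Psi(y_\varepsilon)\le\Psi'(y_\varepsilon)F_\varepsilon$, and so $\mathcal D\Psi(y)\le\Psi'(y)F$. Let $\Psi$ tend to $(\cdot-Y)_+$ in such a way that $\Psi'\to\mathbf 1_{(Y,\infty)}$ boundedly and pointwise. Then $z=(y-Y)_+$ satisfies $z^-=0$ and $\mathcal Dz+\lambda z\le G$. Convolve with $\ell_\lambda\ge0$ and use (3). ∎

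## 3. Energy inequalities

In Sections 3–5, balls $B_R$ are centred at $0$, and $R$ is an integer with $1\le R\le256$. Constants depend only on the data and on the parameters indicated. **They never depend on $k$ or $T$.** Put
$$c_p=\max\{1,2/(p-1)\},\qquad \mu_*=(4\Lambda c_p)^{-1}.$$

**Definition.** Let $B$ be a ball of radius at most $1024$. We write $v\in\mathcal S_\delta(B)$ if the following hold.

* **(S1)** The function $v$ is bounded on $(-\infty,T)\times B$, has positive essential infimum, and belongs to $L^p(0,T;W^{1,p}(B))$. For $t<0$ it equals a function $v^-(x)\ge1$.
* **(S2)** There are an open set $U$ and functions $A\in L^{p'}$, $f\in L^1$, $\varphi\ge0$, all vanishing for $t<0$, such that $[\varphi]\le\delta$ and $\mathcal Dv-\operatorname{div}A=f$ in $(-\infty,T)\times(B\cap U)$. On $\{v<1\}$,
$$A\cdot\nabla v\ge\Lambda^{-1}|\nabla v|^p-\varphi,\qquad|A|\le\Lambda|\nabla v|^{p-1}+\varphi^{1/p'},\qquad f\ge-\mu_*|\nabla v|^p-\varphi .$$
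* **(S3)** Either $U=\mathbb R^N$, or there is a constant $v_\partial\ge1$ such that $v=v_\partial$ outside $U$ and, for $t>0$, $v-v_\partial$ is the restriction of an element of $L^p(0,T;W^{1,p}_0(U))$.

The second option in (S3) is needed only for Theorem B. No estimate will depend on $\inf v$ or $\sup v$.

For $h\in(0,1/4]$ and $\xi\ge0$ define
$$H(\xi)=\int_\xi^\infty\big[(\sigma+h)^{1-p}-(1+h)^{1-p}\big]_+\,d\sigma,\qquad Z=H(0).$$
The function $H$ is convex and $C^{1,1}$. It is strictly decreasing on $[0,1]$ and vanishes on $[1,\infty)$. Also
$$Z\to\infty\ \text{ as }h\to0\quad\text{if }p\ge2,\qquad\qquad Z\le2\log(1+1/h)\quad\text{if }p\le2. \tag{10}$$
We interpret $\rho H(\xi/\rho)$ as $0$ when $\rho\le0$.

**Lemma 2.** Let $v\in\mathcal S_\delta(B)$, let $\rho\in\mathcal W$ with $\rho\le1$, and let $\zeta\in C^1_c(B)$ with $0\le\zeta\le1$.

(i) The function $z=(\rho-v)_+$ satisfies
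$$\mathcal D\!\int z^2\zeta^p\le-c\!\int|\nabla z|^p\zeta^p+C\!\int z^p|\nabla\zeta|^p+2\,\mathcal D\rho\!\int z\zeta^p+C\!\int_{\{z>0\}}\varphi\zeta^p . \tag{11}$$

(ii) We have $\mathcal D\int\rho H(v/\rho)\zeta^p\le F$ for some $F\in L^1(0,T)$ which, at times when $\rho>0$, satisfies
$$F\le\rho^{p-1}\Big(C\!\int|\nabla\zeta|^p-c\!\int|\nabla V|^p\zeta^p\Big)+CZ|\mathcal D\rho|+\frac{C\|\varphi\|_s}{h^p\rho},\qquad V=\log\frac{1+h}{\min\{v/\rho,1\}+h}. \tag{12}$$

The constants $c,C>0$ depend only on the data.

*Proof.* Let $\Psi(\xi,\rho)$ be $(\rho-\xi)_+^2$ in case (i). In case (ii) let
$$\Psi(\xi,\rho)=\rho H(\xi/\rho)=\int_0^1(\sigma\rho-\xi)_+H''(\sigma)\,d\sigma .$$
On $\{\xi\ge\inf v,\ \rho\le1\}$, both functions are jointly convex and $C^1$. They vanish for $\xi\ge\rho$, and $\Psi_\xi$ is bounded and Lipschitz. For $\xi<\rho$ we have $0\le-\Psi_\xi\le c_p\Psi_{\xi\xi}$.

We first prove
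$$\mathcal D\!\int\Psi(v,\rho)\zeta^p\le\int\Big(\Psi_\rho\,\mathcal D\rho\,\zeta^p-A\cdot\nabla(\Psi_\xi\zeta^p)+f\,\Psi_\xi\zeta^p\Big). \tag{13}$$
Choose uniformly bounded smooth functions $v_j^-\ge1$ on $\mathbb R^N$ with $v_j^-\to v^-$ in $L^1(B)$. In the second case of (S3), choose them with $v_j^--v_\partial\in C_c^\infty(U)$. Let $\hat v$ equal $v$ for $t>0$ and $v_j^-$ for $t<0$. Then
$$\mathcal D\hat v-\operatorname{div}A=f+(v^--v_j^-)\,k .$$
Mollify this equation in time, and test it at each time with $\Psi_\xi(\hat v_\varepsilon,\rho_\varepsilon)\zeta^p$. This function belongs to $L^\infty\cap W_0^{1,p}(B\cap U)$, because $\Psi_\xi(\xi,\rho_\varepsilon)=0$ for $\xi\ge1$. Applying (9) to the pair $(\hat v_\varepsilon,\rho_\varepsilon)$ gives the mollified version of (13), with an error at most
$$\|\Psi_\xi\|_\infty\,\|v^--v_j^-\|_{L^1}\,k_\varepsilon .$$

Let $\varepsilon\to0$. Along a subsequence, the test functions converge boundedly a.e., and their gradients converge weakly in $L^p$. Also $A_\varepsilon\to A$ in $L^{p'}$, while $f_\varepsilon\to f$ and $\mathcal D\rho_\varepsilon\to\mathcal D\rho$ in $L^1$. We obtain (13) up to the measure $\|\Psi_\xi\|_\infty\|v^--v_j^-\|_{L^1}\,k$, which tends to zero as $j\to\infty$.

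Now use (S2) and Young's inequality. The gradient term coming from $f$ is absorbed because $c_p\mu_*=1/(4\Lambda)$. So the right side of (13) is at most
$$\int_{\{v<\rho\}}\Big(\Psi_\rho\,\mathcal D\rho\,\zeta^p-c\,\Psi_{\xi\xi}|\nabla v|^p\zeta^p+C|\Psi_\xi|^p\Psi_{\xi\xi}^{1-p}|\nabla\zeta|^p+C\,\Psi_{\xi\xi}\varphi\zeta^p\Big).$$
This gives (i). For (ii), note that on $\{v<\rho\}$
$$0\le\Psi_\rho\le Z,\qquad\Psi_{\xi\xi}=\frac{(p-1)\rho^{p-1}}{(v+h\rho)^p},\qquad|\Psi_\xi|^p\Psi_{\xi\xi}^{1-p}\le C\rho^{p-1}.\qquad∎$$

Both integrals to which $\mathcal D$ is applied in Lemma 2 vanish for $t<0$, since $v^-\ge1\ge\rho$.

## 4. Four lemmas on supersolutions

**Lemma 3 (De Giorgi lemma with a moving level).** For $\eta\in(0,1)$ there is $\nu=\nu(\eta)\in(0,1)$, and for $\kappa\in(0,1]$ there is $\delta=\delta(\eta,\kappa)>0$, with the following property. Let $v\in\mathcal S_\delta(B_{2R})$ and $\rho\in\mathcal W$ with $\rho\le\kappa$. Suppose that for a.e. $t$
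$$|\{v(t)<\rho(t)\}\cap B_{2R}|\le\nu,$$
and that $\mathcal D\rho(t)\le\kappa^{p-1}$ whenever this measure is positive. Then $v\ge\rho-\eta\kappa$ in $(0,T)\times B_R$.

*Proof.* By (4), $m'/s<p/N$. Fix $\gamma>0$ such that
$$e_1:=\frac{m'}s+\frac{\gamma m'}m<e_2:=\frac pN-p\gamma .$$
Fix $b>1$ with $b^{e_2}\ge2^p$ and $b^\gamma\ge4$. Put
$$R_n=R(1+2^{-n}),\quad\rho_n=\rho-\eta\kappa(1-2^{-n}),\quad E_n(t)=\{v(t)<\rho_n(t)\}\cap B_{R_n},\quad\nu_n=\nu b^{-n}.$$
It suffices to prove that $|E_n(t)|\le\nu_n$ for all $n$ and a.e. $t$. This holds for $n=0$. Assume it for $n$.

Take a cutoff $\zeta\in C_c^1(B_{R_n})$ with $\zeta=1$ on $B_{R_{n+1}}$ and $|\nabla\zeta|\le C2^n$. Let $z=(\rho_n-v)_+/\kappa\in[0,1]$ and $y=\int z^2\zeta^p\le\nu_n$. By (11),
$$\kappa^{2-p}\mathcal Dy\le F:=-c\int|\nabla z|^p\zeta^p+C2^{np}\nu_n+C\kappa^{-p}\|\varphi\|_s\,\nu_n^{1-1/s}.$$
By Young's inequality, the last term is at most $\nu_n^{1-e_1}+C\kappa^{-pm}\nu_n^{1+\gamma}\|\varphi\|_s^m$.

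The $W^{1,1}$ Sobolev inequality gives
$$y\le\int z\zeta^p\le C\nu_n^{1/N}\Big(\nu_n^{1/p'}\Big(\int|\nabla z|^p\zeta^p\Big)^{1/p}+2^n\nu_n\Big).$$
At times when $y>\nu_n^{1+\gamma}$, it follows that $\int|\nabla z|^p\zeta^p\ge c\nu_n^{1-e_2}-C2^{np}\nu_n$. At such times
$$F\le-\nu_n\big(c\nu_n^{-e_2}-\nu_n^{-e_1}-C2^{np}\big)+C\kappa^{-pm}\nu_n^{1+\gamma}\|\varphi\|_s^m .$$
If $\nu$ is small in terms of the data, the bracket is at least $1$ for every $n$. The first term is then at most $-y$.

Lemma 1 with $\lambda=\kappa^{p-2}$, together with (8), gives
$$y\le\nu_n^{1+\gamma}\big(1+C(\kappa)\delta^m\big)\le2\nu_n^{1+\gamma}$$
for $\delta$ small, independently of $n$. On $E_{n+1}(t)$ we have $\zeta=1$ and $z\ge\eta2^{-n-1}$. Therefore
$$|E_{n+1}(t)|\le8\eta^{-2}4^n\nu_n^{1+\gamma}\le8\eta^{-2}\nu^\gamma\nu_n\le\nu_{n+1},$$
provided $8b\nu^\gamma\le\eta^2$. ∎

**Lemma 4 (persistence of pointwise bounds).** For $\eta\in(0,1)$ there is $L_\eta$, and for $\kappa\in(0,1]$ there is $\delta=\delta(\eta,\kappa)>0$, with the following property. Let $v\in\mathcal S_\delta(B_{4R})$ and $g\in\mathcal B$ with $0\le g\le1$. Suppose that $v\ge\kappa g$ in $(0,T)\times B_{4R}$. Then for every $\lambda\ge L_\eta\kappa^{p-2}$,
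$$v\ge\kappa(J_\lambda g-2\eta)\quad\text{in }(0,T)\times B_R .$$

*Proof.* Let $\rho=\kappa J_\lambda g$. By (7),
$$\mathcal D\rho=\lambda(\kappa g-\rho)\le\lambda(v-\rho)\quad\text{in }(0,T)\times B_{4R}. \tag{14}$$
Take a cutoff $\zeta\in C_c^1(B_{4R})$ equal to $1$ on $B_{2R}$, and put $y=\kappa^{-2}\int(\rho-v)_+^2\zeta^p$. By (11) and (14),
$$\mathcal Dy\le-\lambda y+C\kappa^{p-2}+C\kappa^{-2}\|\varphi\|_s .$$
For small $\delta$, Lemma 1 and (8) give $y\le2C/L_\eta$. So, if $L_\eta$ is large,
$$|\{v<\rho-\eta\kappa\}\cap B_{2R}|\le\frac{2C}{L_\eta\eta^2}\le\nu(\eta).$$
When this measure is positive, (14) gives $\mathcal D\rho\le0$. Apply Lemma 3 to the level $\rho-\eta\kappa$. ∎

**Lemma 5 (persistence of measure bounds).** For $\theta\in(0,1)$ there are $\lambda\ge1$, $a\in(0,1)$ and $\delta>0$, with
$$\lambda=1\ \text{ if }p\ge2,\qquad\lambda\le a^{p-2}\ \text{ if }p\le2,$$
such that the following holds. Let $v\in\mathcal S_\delta(B_{2R})$ and $g(t)=|\{v(t)\ge1\}\cap B_R|/|B_R|$. Then
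$$|\{v(t)\ge a\}\cap B_{2R}|\ge a|B_{2R}| \tag{15}$$
for a.e. $t$ with $J_\lambda g(t)>\theta$.

*Proof.* Take a cutoff $\zeta\in C_c^1(B_{2R})$ equal to $1$ on $B_R$, and put
$$y=\int\big(1-H(v)/Z\big)\zeta^p\ge|B_R|\,g .$$
Let $z=|B_R|J_\lambda g-y$, so that $z^-\le0$. By (7) and by (12) with $\rho\equiv1$,
$$\mathcal Dz\le-\lambda z+C/Z+C(h)\|\varphi\|_s .$$
Hence $z\le C/(\lambda Z)+C(h)\delta$.

If $p\ge2$, take $\lambda=1$ and $h$ small, using (10). If $p<2$, take $h=1/4$ and $\lambda$ large. Then take $\delta$ small. In both cases we obtain $z\le\theta|B_R|/2$. So $y>\theta|B_R|/2$ whenever $J_\lambda g>\theta$.

On the other hand,
$$y\le\big(1-H(a)/Z\big)|B_{2R}|+|\{v\ge a\}\cap B_{2R}| .$$
Since $H(a)\to Z$ as $a\to0$, every sufficiently small $a$ has the required properties. ∎

**Lemma 6 (expansion of positivity).** There is $\theta_*\in(0,1)$, depending only on the data, such that for every $a\in(0,1)$ there are $\epsilon_1\in(0,1)$ and $\delta>0$ with the following property. Let $v\in\mathcal S_\delta(B_{4R})$ and $\rho\in\mathcal W$ with $0\le\rho\le1$. Assume that

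* either $\rho\equiv1$, or $p\le2$ and $|\mathcal D\rho|\le a^{p-2}$;
* (15) holds for a.e. $t$ with $\rho(t)>\theta_*$.

Then $v(t)\ge\epsilon_1$ in $B_R$ for a.e. $t$ with $\rho(t)\ge1/2$.

*Proof.* Let $\nu=\nu(1/8)$ be given by Lemma 3. Put $\theta=\nu/56$ and $\theta_*=\min\{1/4,\theta/|B_{1024}|\}$. Fix a cutoff $\zeta\in C_c^1(B_{4R})$ with $\zeta=1$ on $B_{2R}$ and $|\operatorname{supp}\zeta\setminus B_{2R}|\le\theta$.

*A recursion between levels.* The number $h=h(a)$ will be chosen below. Define $\sigma\in(0,1/2)$ and $\tau\in(0,h)$ by
$$H(h)=(1-2\sigma)Z,\qquad H(\tau)=(1-\sigma)Z.$$
Then
$$H(\xi)\le(1-\sigma)H(\tau\xi)+2\sigma Z\,\mathbf 1_{\{\xi<h\}}\qquad\text{for all }\xi\ge0. \tag{16}$$
This is trivial for $\xi\ge1$. For $\xi<1$ it follows from $(1-\sigma)H(\tau\xi)\ge(1-\sigma)^2Z\ge(1-2\sigma)Z$.

Put
$$\kappa_n=a\tau^n,\qquad Y_n=(1-\sigma)^n|B_{4R}|,\qquad y_n=\frac\rho Z\int H\Big(\frac v{\kappa_n\rho}\Big)\zeta^p .$$
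Then $0\le y_n\le|B_{4R}|\rho$ and $y_n^-=0$. By (16),
$$y_n\le(1-\sigma)y_{n-1}+2\sigma\rho\int_{\{v<h\kappa_n\rho\}}\zeta^p . \tag{17}$$
Fix $n_*$ with $Y_{n_*}\le\theta$. We claim that, for small $\delta$,
$$y_n\le Y_n\rho+6\theta\qquad\text{for }0\le n\le n_*. \tag{18}$$

*Proof of the claim.* The case $n=0$ is clear. Assume (18) for $n-1$. Call a time *bad* if $y_n-Y_n\rho>(6-2\sigma)\theta$. At a bad time, (17) gives
$$\rho\int_{\{v<h\kappa_n\rho\}}\zeta^p>2\theta.$$
Hence $\rho>\theta_*$ and $|\{v<h\kappa_n\rho\}\cap B_{2R}|>\theta$.

Let $V$ be the function in (12) for the level $\kappa_n\rho$. At a bad time, $V\ge\log\frac1{2h}$ on a subset of $B_{2R}$ of measure at least $\theta$. By (15), and since $\kappa_n\rho\le a$, the function $V$ vanishes on a fraction at least $a$ of $B_{2R}$. Poincaré's inequality therefore yields
$$\int_{B_{2R}}|\nabla V|^p\ge c(a)\log^p\frac1{2h}.$$

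By (12), $\kappa_nZ\,\mathcal D(y_n-Y_n\rho)$ is bounded above by an $L^1$ function which at bad times is at most
$$\kappa_n^{p-1}\Big(C-c(a)\log^p\frac1{2h}\Big)+CZ\kappa_n|\mathcal D\rho|+C(h,\kappa_n)\|\varphi\|_s .$$
The middle term vanishes if $\rho\equiv1$. Otherwise $p\le2$ and $|\mathcal D\rho|\le\kappa_n^{p-2}$, so by (10) it is at most $C\kappa_n^{p-1}\log(1+1/h)$. Since $p>1$, we can fix $h=h(a)$, independently of $n$, so that the whole expression is at most
$$-\kappa_n^{p-1}+C(h,\kappa_n)\|\varphi\|_s .$$

Now apply Lemma 1 to $y_n-Y_n\rho$, which is at most $|B_{4R}|$. Take $Y=(6-2\sigma)\theta$ and $\lambda=\kappa_n^{p-2}/(Z|B_{4R}|)$. We get
$$y_n-Y_n\rho\le(6-2\sigma)\theta+C(a,n)\,\delta .$$
Only finitely many $n$ occur, so (18) follows for $\delta=\delta(a)$ small.

*Conclusion.* Let $\kappa=\tau\kappa_{n_*}$. Since $H\ge Z/2$ on $[0,\tau]$,
$$\frac\rho2\,|\{v<\kappa\rho\}\cap B_{2R}|\le y_{n_*}\le7\theta .$$
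So this measure is at most $\nu$ when $\rho>1/4$. Also $\kappa\mathcal D\rho\le\kappa^{p-1}$. Lemma 3, applied to the level $\kappa(\rho-1/4)$ with $\eta=1/8$, gives $v\ge\kappa(\rho-3/8)$ in $(0,T)\times B_R$. Take $\epsilon_1=\kappa/8$. ∎

## 5. Reduction of oscillation modulo a function of time

**Proposition 7.** There are $\epsilon,\delta\in(0,1)$ and $L>0$, depending only on the data, with the following property. Let $v_1,v_2\in\mathcal S_\delta(B_{256})$, with $U=\mathbb R^N$, satisfy $v_1+v_2\ge2$. Then there is $w\in\mathcal W$ with $w^-=0$ and $|\mathcal Dw|\le L$ such that
$$v_1\ge2\epsilon+w,\qquad v_2\ge2\epsilon-w\qquad\text{in }(0,T)\times B_1. \tag{19}$$

*Proof.* We use the preceding lemmas finitely many times, and choose $\delta$ last. We first find $\epsilon_0\in(0,1)$ such that
$$\text{for a.e. }t,\quad v_1(t)\ge\epsilon_0\text{ in }B_4\quad\text{or}\quad v_2(t)\ge\epsilon_0\text{ in }B_4. \tag{20}$$
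Let $g_i(t)=|\{v_i(t)\ge1\}\cap B_{64}|/|B_{64}|$. Then $g_1+g_2\ge1$ and $g_i^-=1$.

**Proof of (20) for $p\le2$.** Take $\lambda$ and $a$ from Lemma 5 with $\theta=\theta_*$ and $R=64$. Put $\rho_i=J_\lambda g_i$. Then
$$0\le\rho_i\le1,\qquad |\mathcal D\rho_i|\le\lambda\le a^{p-2},\qquad\rho_1+\rho_2\ge1.$$
By Lemmas 5 and 6, $v_i(t)\ge\epsilon_1$ in $B_{64}$ whenever $\rho_i(t)\ge1/2$. This gives (20).

**Proof of (20) for $p>2$.** Put $\rho=J_1g_2$.

*Step 1: $v_1$ is large when $\rho$ is small.* Take a cutoff $\zeta\in C_c^1(B_{64})$ equal to $1$ on $B_{32}$, and let $y=\int(1-v_1)_+^2\zeta^p$. Since $\{v_1<1\}\subset\{v_2\ge1\}$, we have $y\le|B_{64}|g_2$, and (11) gives
$$\mathcal Dy\le-y+C_1g_2+C\|\varphi\|_s .$$
By (7) and Lemma 1, applied to $y-C_1\rho$, we get $y\le C_1\rho+C\delta$.

Consider the level $\tilde\rho=\frac12-M_1\rho$, where $M_1\ge1$. The set $\{v_1(t)<\tilde\rho(t)\}$ is null unless $M_1\rho(t)<1/2$. At times when $M_1\rho<1/2$,
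$$\mathcal D\tilde\rho=M_1(\rho-g_2)\le1,\qquad|\{v_1<\tilde\rho\}\cap B_{32}|\le4y\le\frac{2C_1}{M_1}+C\delta .$$
Fix $M_1$ so large that, for small $\delta$, this measure is at most $\nu(1/8)$. Lemma 3 with $\kappa=1$ gives $v_1\ge\frac38-M_1\rho$ in $(0,T)\times B_{16}$. Put $\theta=1/(16M_1)$ and $S=\{\rho<2\theta\}\subset[0,T)$. Then
$$v_1\ge\tfrac14\mathbf 1_S\quad\text{in }(0,T)\times B_{16}. \tag{21}$$

*Step 2: $v_2$ is bounded below up to the potential of $S$.* For $\lambda\in(0,1]$ put
$$\chi=4\,\ell_\lambda*\mathbf 1_S=\frac4\lambda J_\lambda\mathbf 1_S\ge0 .$$
On $S$ we have
$$\mathcal D(-\rho)=\rho-g_2\le2\theta\le4\theta-\lambda(2\theta-\rho).$$
Lemma 1, with $y=-\rho$, $Y=-2\theta$ and $G=4\theta\mathbf 1_S$, gives $2\theta-\rho\le\theta\chi$. So $\chi\ge1$ whenever $\rho\le\theta$.

Let $a$ be given by Lemma 5 for this $\theta$ and $R=64$. Then $v_2$ satisfies (15) whenever $\rho>\theta$. Consequently $v_2+\chi$ satisfies (15) at almost every time. Note that $a$ does not depend on our present $\lambda$.

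On $\{v_2+\chi<1\}$ we have $\mathcal D\chi=4\cdot\mathbf 1_S-\lambda\chi\ge-\lambda$. Hence $v_2+\chi\in\mathcal S_{\delta+C\lambda}(B_{256})$. Fix $\lambda$, depending only on the data, so small that Lemma 6 with constant weight $1$ applies to $v_2+\chi$ for small $\delta$. We obtain
$$v_2+\chi\ge\epsilon_1\quad\text{in }(0,T)\times B_{64}. \tag{22}$$

*Step 3: the potential of $S$ bounds $v_1$ from below.* Put $\eta=\lambda\epsilon_1/24$. Since $p>2$, we can choose $\kappa\le1/4$ with $L_\eta\kappa^{p-2}\le\lambda$. By (21) and Lemma 4,
$$v_1\ge\kappa\Big(\frac{\lambda\chi}4-2\eta\Big)\quad\text{in }(0,T)\times B_4 .$$
If $\chi(t)>\epsilon_1/2$, this gives $v_1(t)\ge\kappa\eta$ in $B_4$. Otherwise (22) gives $v_2(t)\ge\epsilon_1/2$ in $B_4$. This proves (20).

**Construction of $w$.** For $t>0$, let $g(t)=1$ if $v_1(t)\ge\epsilon_0$ a.e. in $B_4$, and $g(t)=0$ otherwise. Put $g^-=1/2$. By (20),
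$$v_1\ge\epsilon_0g,\qquad v_2\ge\epsilon_0(1-g)\qquad\text{in }(0,T)\times B_4.$$
Apply Lemma 4 to both functions, with $R=1$, $\eta=1/8$, $\kappa=\epsilon_0$ and $\lambda'=L_{1/8}\epsilon_0^{p-2}$. This gives
$$v_1\ge\epsilon_0\big(J_{\lambda'}g-\tfrac14\big),\qquad v_2\ge\epsilon_0\big(\tfrac34-J_{\lambda'}g\big)\qquad\text{in }(0,T)\times B_1 .$$
Take $w=\epsilon_0(J_{\lambda'}g-\frac12)$, $\epsilon=\epsilon_0/8$ and $L=\epsilon_0\lambda'$. ∎

**Boundary variant.** Suppose instead that $v_1,v_2\in\mathcal S_\delta(B_{1024})$ and that $|B_{512}\setminus U|\ge2^{-N}a_0|B_{512}|$. Then (15) holds for both functions at all times, with $R=256$ and $a=2^{-N}a_0$. Lemma 6 with $\rho\equiv1$ gives (19) with $w=0$, after decreasing $\epsilon$ and $\delta$ in terms of $a_0$.

## 6. Proof of Theorems A and B

Let $Q=1024$, and let $\epsilon,\delta,L$ be as in Section 5. Extend $u$ by $u_0$ to $t<0$. The two theorems use the same iteration, with the following choices.

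* **Theorem A.** Fix $x_0\in\Omega'$. Put $c_0=0$ and $\psi(t)=M(1-t_+/t_0)_+$. Since $k_1$ is nonincreasing, $\|\mathcal D\psi\|_\infty\le M\,k([0,t_0])/t_0$.
* **Theorem B.** Extend $u$ and $u_0$ by zero outside $\Omega$, and fix $x_0\in\Omega$. Put $c_0=u_0(x_0)$ and $\psi=0$.

### Parameters

Define
$$\omega_0=2M,\qquad d_j=\min\{\omega_j/2,\ 1,\ \mu_*/\mu\},\qquad\omega_{j+1}=\omega_j-\epsilon d_j .$$
Then $\omega_{j+1}\ge\omega_j/2$ and $d_{j+1}\ge d_j/2$. After a number of steps controlled by $M$, $\mu$, $\epsilon$ and the data, we have $d_j=\omega_j/2$. Hence $\omega_j\le C(1-\epsilon/2)^j$.

Put $e=p-N/s-p/m$, which is positive by (4), and $\delta'=\min\{1,\frac\delta2|B_Q|^{-1/s}\}$. Choose $\sigma\in(0,1/Q]$ such that
$$2^{p+1}\sigma^e\le1,\qquad2^{p-1}\sigma^p(\delta'+L)\le\delta'.$$
For Theorem B require also $\sigma^{\gamma_0}\le1/2$. Let $r_j=\sigma^jr_0$, where $r_0$ is so small that
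$$r_0\le d_0,\qquad Kr_0^ed_0^{-p-1}\le\delta/2,\qquad r_0^pd_0^{1-p}\|\mathcal D\psi\|_\infty\le\delta'.$$
The first two inequalities then hold with $(r_j,d_j)$ in place of $(r_0,d_0)$, for every $j$.

For Theorem A require also $Qr_0<\operatorname{dist}(\Omega',\partial\Omega)$. For Theorem B require $Qr_0\le r_*$ and $[u_0]_{C^{\gamma_0}}(Qr_0)^{\gamma_0}\le M$. In both cases,
$$|u_0-c_0|\le\psi^-+\omega_j/2\quad\text{in }B_{Qr_j}(x_0),\ \text{for all }j. \tag{23}$$

### The induction

We construct $w_j\in\mathcal W$ with $w_j^-=c_0$ such that
$$|u-w_j|\le\omega_j+\psi\quad\text{in }(0,T)\times B_{Qr_j}(x_0), \tag{24}$$
$$X_j:=r_j^pd_j^{1-p}\big(\|\mathcal D\psi\|_\infty+\|\mathcal Dw_j\|_\infty\big)\le\delta'. \tag{25}$$
Start with $w_0\equiv c_0$. Given $w_j$, write $r=r_j$ and $d=d_j$, and define on $B_Q$
$$v_\pm(t,x)=\epsilon+\frac{\omega_j+\psi(t)\pm\big(u(t,x_0+rx)-w_j(t)\big)}d .$$
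By (23) and (24), we have $v_\pm\ge\epsilon$ and $v_++v_-\ge2$, and $v_\pm\ge1$ for $t<0$.

Put $\vartheta=r^pd^{2-p}\le1$. In the rescaled domain,
$$\vartheta\,\mathcal Dv_\pm-\operatorname{div}A_\pm=f_\pm,$$
where
$$A_\pm=\pm(r/d)^{p-1}A,\qquad f_\pm=r^pd^{1-p}\big(\pm f+\mathcal D\psi\mp\mathcal Dw_j\big).$$
Here $A$, $f$ and $\varphi$ are evaluated at $(t,x_0+rx)$. Since $d\le1$, the conditions (6) hold for $v_\pm,A_\pm,f_\pm$, with $\mu$ replaced by $\mu d\le\mu_*$ and $\varphi$ replaced by
$$\tilde\varphi=(r/d)^p\varphi+X_j .$$

The operator $\vartheta\mathcal D$ belongs to the kernel $\vartheta k$. For this kernel the role of $\ell_1$ is played by $\vartheta^{-1}\ell_{1/\vartheta}\le\vartheta^{-1}\ell_1$. So, computed with the kernel $\vartheta k$,
$$[\tilde\varphi]\le\vartheta^{-1/m}(r/d)^pr^{-N/s}K+|B_Q|^{1/s}X_j\le Kr^ed^{-p-1}+\frac\delta2\le\delta .$$
The constants in Section 5 do not depend on the kernel, so we may use that section with $\vartheta k$. There are two cases.

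* *Suppose $B_{256r}(x_0)\subset\Omega$.* Then Proposition 7 applies to $v_+$ and $v_-$.
* *Suppose $B_{256r}(x_0)\not\subset\Omega$.* This happens only in Theorem B, and only for an initial segment of indices $j$. In these steps we take $w=0$, so that $w_j\equiv c_0$. Let $U=(\Omega-x_0)/r$. Outside $U$, each of $v_\pm$ equals a constant, which is at least $1$ by (23). Thus (S3) holds. The ball $B_{256}$ contains a point of $\partial U$, so $|B_{512}\setminus U|\ge2^{-N}a_0|B_{512}|$. The boundary variant applies.

In either case we obtain $w\in\mathcal W$ with $w^-=0$, $\vartheta|\mathcal Dw|\le L$, and
$$v_\pm\ge2\epsilon\pm w\quad\text{in }(0,T)\times B_1 .$$
Put $w_{j+1}=w_j+d\,w$. The last two inequalities say exactly that
$$|u-w_{j+1}|\le\omega_j-\epsilon d+\psi\quad\text{in }(0,T)\times B_{r}(x_0).$$
Since $Qr_{j+1}\le r$, this gives (24) for $j+1$. Also
$$X_{j+1}\le2^{p-1}\sigma^p(X_j+L)\le\delta'.$$
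This completes the induction.

### The estimates

Define $\beta_0\in(0,1)$ by $\sigma^{\beta_0}=1-\epsilon/2$. Given $0<r\le r_0$, choose $j$ with $r_{j+1}<r\le r_j$, and put $W=w_j$. Recall that $\psi=0$ on $(t_0,T)$, where $t_0=0$ in Theorem B. By (24) and (25),
$$|u-W|\le Cr^{\beta_0}\quad\text{in }(t_0,T)\times B_r(x_0),\qquad\|\mathcal DW\|_\infty\le r^{-p}. \tag{26}$$
The function $W$ does not depend on $x$. Using (26) for the radii $r_j$ and a countable dense set of centres, we obtain part 1 of both theorems, with exponent $\beta_0$.

Now let $\ell=l\,dt$ on $[0,T)$. Then $W=c_0+l*\mathcal DW$, so
$$|W(t)-W(t')|\le r^{-p}\varpi(|t-t'|).$$
Hence, for every interval $I\subset(t_0,T)$,
$$\operatorname*{ess\,osc}_{I\times B_r(x_0)}u\le Cr^{\beta_0}+r^{-p}\varpi(|I|).$$
Since $\varpi(0+)=0$, the function $u$ has a uniformly continuous representative on $(t_0,T)\times\Omega'$.

Given two points, take $r=2|x-x'|+\varpi(|t-t'|)^{1/(p+1)}$. If $r\le r_0$, we get $|u(t,x)-u(t',x')|\le Cr^{\beta_0}$. If $r>r_0$, we use $|u|\le M$. This proves part 2 with $\beta=\beta_0/(p+1)$.

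Finally, in Theorem B we have $W(0+)=u_0(x_0)$ for every $r$. So (26) gives $u(0,x_0)=u_0(x_0)$. ∎

## 7. Proof of Proposition C and Corollary D

*Proof of Proposition C.* Let $f\in L^\infty(0,T)$, extended by zero. The function $u(t,x)=(\ell*f)(t)$ is a bounded weak solution, because $\nabla u=0$ and $k*u=1*f$.

Suppose that all these functions have continuous representatives on $(0,T)$. Fix $t_1\in(0,T)$. For every $f\in L^\infty(0,T)$, the numbers
$$u_\varepsilon(t_1)=\int_0^T(\ell)_\varepsilon(t_1-t)f(t)\,dt$$
converge as $\varepsilon\to0$. Here $(\ell)_\varepsilon$ is the mollification of the measure $\ell$. So the sequence $(\ell)_{1/n}$ is weakly Cauchy in $L^1(t_1-T,t_1)$. Since $L^1$ is weakly sequentially complete, it converges weakly to an integrable function. It also converges to $\ell$ in the sense of distributions. Hence $\ell$ has a density on $[0,t_1)$. As $t_1$ was arbitrary, part 1 follows.

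For part 2, take $f(t)=\operatorname{sign}\big(l(T-t)-l(T-t-h)\big)$. ∎

*Proof of Corollary D.* Take $m=s/q'$. Then (4) is the inequality $s>N/p+q'$, and $[\varphi]<\infty$ by (5). Moreover
$$\varpi(h)\le2\int_0^hl\le2\|l\|_{L^q}h^{1/q'}.$$
So Theorem A gives local Hölder continuity.

For (2) we have $l(t)=t^{\alpha-1}/\Gamma(\alpha)$, which lies in $L^q(0,T)$ whenever $q'>1/\alpha$. This gives the range $s>N/p+1/\alpha$.

If $f$ is bounded, fix $s$ and $m$ satisfying (4), depending only on $N$ and $p$, and use the first bound in (5). We have
$$\frac{k([0,t_0])}{t_0}=\frac{t_0^{-\alpha}}{\Gamma(2-\alpha)},\qquad\varpi(h)\le\frac{2h^\alpha}{\Gamma(1+\alpha)} .$$
So all constants are uniform in $\alpha\in(0,1]$. ∎
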